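\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Tel}{\mathcal{T}^{el}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Tate}{\mathsf{Tate}}
\newcommand{\Index}{\mathsf{Index}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
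\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title{The Index Map for Tate Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The index map identifies the $K$-theory of Tate modules over a ring with the delooping of the $K$-theory of the ring. We prove this theorem over non-affine bases. For every quasi-compact scheme or algebraic space with affine diagonal, and for a class of algebraic stacks, the $K$-theory of the exact category of Drinfeld's Tate bundles is the suspension of the $K$-theory of perfect complexes. The same holds for every localizing invariant, and no resolution property or noetherian hypothesis is needed. In particular, every class in $K_{-1}$ is the index of a Tate bundle. The hypothesis is sharp: a quasi-compact quasi-separated scheme has affine diagonal if and only if the theorem holds for all schemes quasi-affine over it.
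\end{abstract}

\maketitle

\section{Introduction}

This paper extends the index theorem for Tate modules from rings to schemes and stacks. A \emph{Tate module} over a commutative ring $R$ will mean a direct summand of the topological module $R((t))$. Thus we work with Tate modules of countable type, as in \cite[Section 4]{BGW}. Drinfeld \cite{Dr} showed that Tate modules can be glued. The resulting \emph{Tate bundles} are his infinite-dimensional vector bundles, and they form an exact category $\Tate(X)$.

Write $\Kb$ for non-connective $K$-theory. Our starting point is the following result of Saito \cite{Sa1,Sa2} and of Braunling, Groechenig and Wolfson \cite[Theorems 1.2 and 1.4]{BGW}, which answers a question of Kapranov and Drinfeld.

\begin{theorem}[Saito, Braunling--Groechenig--Wolfson]\label{thm:old}
For every ring $R$, the index map $\Kb_{\Tate(R)}\to\Sigma\Kb_R$ is an equivalence. It classifies a multiplicative $K$-theory torsor, which truncates to the graded determinant torsor.
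\end{theorem}

For a quasi-compact quasi-separated scheme $X$, let $\Kb_X$ be the $K$-theory of perfect complexes. It satisfies Zariski descent \cite[Theorem 8.1]{TT}. Restriction to the affine open subschemes $U\subset X$ therefore gives a map
\begin{equation}\label{eq:index}
\Index\colon \Kb_{\Tate(X)}\to\varprojlim_U\Kb_{\Tate(U)}\simeq\varprojlim_U\Sigma\Kb_U\simeq\Sigma\Kb_X. \tag{$\star$}
\end{equation}

\begin{problem}
For which $X$ is \eqref{eq:index} an equivalence? In particular, is every $K$-theory torsor on $X$ the index of a Tate bundle?
\end{problem}

Descent does not answer this, because $K$-theory need not commute with the gluing of exact categories. For bundles of finite rank, the analogous comparison is deduced from the resolution property. Tate bundles present a further difficulty: their lattices exist only locally, whereas the proofs of Theorem \ref{thm:old} use global lattices. Our main result is the following.

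\begin{theorem}[Theorem \ref{thm:equiv}]\label{thm:main}
Let $X$ be a quasi-compact scheme or algebraic space with affine diagonal, or more generally a connectively perfect algebraic stack (Definition \ref{def:cp}).
\begin{enumerate}
\item \textbf{Delooping}: There is an equivalence of spectra
\[
\Index\colon\Kb_{\Tate(X)}\xrightarrow{\ \simeq\ }\Sigma\Kb_X .
\]
It is natural for smooth morphisms. It is the map of Theorem \ref{thm:old} if $X$ is affine, and the map \eqref{eq:index} if $X$ is a scheme.
\item \textbf{Localizing invariants}: For every localizing invariant $\Eb$, we have
\[
\Eb(D^b(\Tate(X)))\simeq\Sigma\Eb(\Perf(X)).
\]
\end{enumerate}
\end{theorem}

The following consequence generalizes Drinfeld's description of $K_{-1}$ of a ring \cite[Theorem 3.6]{Dr}.

\begin{corollary}\label{cor:main}
Let $X$ be as in Theorem \ref{thm:main}. Every class in $K_{-1}(X)$ is the index of a Tate bundle on $X$. The index of a Tate bundle vanishes if and only if the bundle has a global derived lattice (Definition \ref{def:lattice}).
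\end{corollary}

For schemes, the condition on the diagonal is exactly the right one.

\begin{theorem}\label{thm:sharp}
For a quasi-compact quasi-separated scheme $X$, the following are equivalent.
\begin{enumerate}
\item The diagonal of $X$ is affine.
\item For every quasi-affine morphism $Y\to X$, the map \eqref{eq:index} for $Y$ is an equivalence.
\item For every quasi-affine morphism $Y\to X$, every class in $K_{-1}(Y)$ is the index of a Tate bundle.
\end{enumerate}
\end{theorem}

For stacks, we do not determine whether the conditions of Definition \ref{def:cp} are necessary. We also do not treat Tate bundles of uncountable type.

\subsection*{Lattices}
Theorem \ref{thm:main} rests on two global substitutes for the Sato Grassmannian. First, every complex of Tate bundles is a retract of one with a derived lattice (Theorem \ref{thm:lattice}). Second, every Tate bundle is a quotient of one with a lattice in the ordinary sense (Theorem \ref{thm:resolve}).

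The second statement cannot be proved by covering the discrete and the linearly compact parts separately. The two parts are linked by infinitely many cohomology classes. We kill these by a diagonal argument which modifies both parts at once (Lemma \ref{lem:diag}).

\subsection*{Relation to Previous Work}
The theorems of \cite{Sa1} and \cite{BGW} hold for Tate objects in any idempotent complete exact category, and Hennion \cite{He} proved the analogue for stable $\infty$-categories. These results concern formal ind-pro-objects. Applied to vector bundles of finite rank on $X$, they compute the $K$-theory of a different category from $\Tate(X)$, and the answer is the delooped $K$-theory of those vector bundles, rather than of perfect complexes. The geometric statements of \cite{Sa2} and \cite[Section 4]{BGW} concern sheaves on affine schemes. The last step of our proof is the localization argument of Saito and Hennion.

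We need a supply of discrete vector bundles of infinite rank. Such bundles are studied by Estrada--Sl\'avik \cite{ES} and de Jong--Lieblich--Shin \cite{dJLS}, under the resolution property or related hypotheses. We prove what we need in Section \ref{sub:vb}. That section is auxiliary, and we claim no priority for it. Theorem \ref{thm:sharp} is analogous to the characterization of semi-separated schemes by flat generators, due to Sl\'avik and \v{S}\v{t}ov\'i\v{c}ek \cite{SS}.

\subsection*{Outline of the Paper}
Section \ref{sec:prelim} sets up complexes of Tate modules on a stack. In Section \ref{sec:index} we construct lattices and resolutions, and prove Theorem \ref{thm:main}. Section \ref{sec:torsors} contains the proofs of Corollary \ref{cor:main} and Theorem \ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelim}

We use cohomological grading, and call a complex \emph{connective} if its cohomology lies in degrees $\le0$. Derived categories are regarded as stable $\infty$-categories, and tensor products of complexes are derived. Two facts from commutative algebra will be used repeatedly.
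\begin{itemize}
\item[(RG)] Projectivity and countable generation of modules descend along faithfully flat ring maps (Raynaud--Gruson \cite{RG}, see also \cite[Tag 05A9]{St}).
\item[(L)] A countably presented flat module is a sequential colimit of finitely generated free modules (Lazard \cite{La}). It therefore has a two-term resolution by countably generated free modules.
\end{itemize}

\subsection{Quasi-Coherent Complexes}
A \emph{chart} of an algebraic stack $X$ is a smooth morphism $q\colon U\to X$ with $U$ an affine scheme. Charts, with all morphisms over $X$, form an essentially small category. The derived category of quasi-coherent complexes is $D(X)=\varprojlim_U D(\Oc(U))$. Equivalently, it consists of the cartesian objects in the derived category of presheaves of $\Oc$-modules on charts. We write $M(U)$ for the value of $M$ on $U$.

\begin{definition}\label{def:cp}
A quasi-compact algebraic stack $X$ with affine diagonal is \emph{connectively perfect} if the following conditions hold.
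\begin{itemize}
\item[(P1)] The functor $R\Gamma(X,-)$ preserves colimits, and there is an integer $d$ with $H^i(X,M)=0$ for all $i>d$ and all connective $M\in D(X)$.
\item[(P2)] Every connective object of $D(X)$ is a filtered colimit of connective perfect complexes.
\end{itemize}
\end{definition}

\begin{example}\label{ex:cp}
Every quasi-compact algebraic space with affine diagonal is connectively perfect. Indeed, for a quasi-compact quasi-separated algebraic space, (P1) is standard. The category of connective quasi-coherent complexes is compactly generated by perfect complexes \cite[Proposition 9.6.1.2]{Lu}, which is (P2).

A quasi-compact stack with affine diagonal which satisfies (P1) and the resolution property is also connectively perfect. In this case $D(X)$ is compactly generated \cite[Section 8]{HR} and is the derived category of quasi-coherent sheaves \cite{HNR}. A connective object thus has a resolution in degrees $\le0$ by sums of bundles of finite rank, and (P2) follows. This covers quotients of quasi-projective schemes by linearized actions of affine algebraic groups in characteristic zero.
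\end{example}

Until the end of Section \ref{sec:index}, the stack $X$ is connectively perfect. Perfect complexes are then compact, and every object of $D(X)$ is a filtered colimit of them. Every chart is an affine morphism, and the product $U\times_XU'$ of two charts is a chart.

We fix a surjective chart $p\colon U_0\to X$ and put
\[
S=p_*\Oc_{U_0},\qquad \overline S=S/\Oc_X .
\]
Both sheaves are flat. Their modules of sections on any chart are countably presented.

Let $\Perf^+(X)$ consist of the duals of connective perfect complexes. On a chart, such a complex is represented by finitely generated projective modules in degrees $\ge0$.

\begin{lemma}\label{lem:lazard}
Every map $Q\to F$ from a perfect complex to a flat quasi-coherent sheaf factors through an object of $\Perf^+(X)$.
\end{lemma}
\begin{proof}
The adjoint map $\Oc\to Q^\vee\otimes F$ factors through $\tau_{\le0}(Q^\vee\otimes F)=(\tau_{\le0}Q^\vee)\otimes F$. By (P1) and (P2), it factors through $G\otimes F$ for some map $G\to Q^\vee$ with $G$ connective and perfect. Dualizing gives the factorization $Q\to G^\vee\to F$.
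\end{proof}

The next lemma says that $S$ is descendable in the sense of Mathew \cite[Section 3]{Ma}. We follow his nilpotence argument.

\begin{lemma}\label{lem:desc}
The object $\Oc_X$ lies in the thick subcategory of $D(X)$ generated by the objects $q_*\Oc_U$, where $q\colon U\to X$ runs through the charts.
\end{lemma}
\begin{proof}
Let $n=d+2$ and $F=\overline S^{\otimes n}$. By (L), we can write $F(U_0)=\varinjlim_k P_k$ with $P_k$ finitely generated free. The same module is the filtered colimit of the complexes $Q(U_0)$, for $Q\to F$ with $Q$ perfect.

Both presentations consist of compact objects, so we can go back and forth between them. Using Lemma \ref{lem:lazard} at each step, we obtain a sequence $Q_1\to Q_2\to\cdots$ in $\Perf^+(X)$ over $F$, such that the $Q_m(U_0)$ are interleaved with a subsequence of the $P_k$. Hence $F=\varinjlim_m Q_m$. By (P1), the groups $H^i(X,Q_m^\vee)$ vanish for $i=n-1,n$. The Milnor sequence now gives $\Hom(F,\Oc[n])=0$.

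Let $J=\overline S[-1]$ be the fiber of $\Oc\to S$. We have shown that $J^{\otimes n}\to\Oc$ is null, so $\Oc$ is a retract of its cone. This cone is an iterated extension of the objects $J^{\otimes k}\otimes S$ with $0\le k<n$. These lie in the stable subcategory generated by the $S^{\otimes j}$ with $j\ge1$. Finally, $S^{\otimes j}$ is the direct image of the structure sheaf of the $j$-fold fiber power of $U_0$, which is a chart.
\end{proof}

\subsection{Vector Bundles of Countable Rank}\label{sub:vb}
From now on, a \emph{vector bundle} is a quasi-coherent sheaf whose module of sections on each chart is countably generated and projective. By (RG), it suffices to check this on $U_0$.

We begin with a version of the construction of flat covers on semi-separated schemes (cf. \cite[Proposition 1.1]{AJL}).

\begin{lemma}\label{lem:flat}
Let $M\in D(X)$ have Tor-amplitude in $[-n,0]$. There is a map $F\to M$, surjective on $H^0$, with $F$ a flat quasi-coherent sheaf.
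\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Choose a free module $P$ and a map $P\to M(U_0)$ which is surjective on $H^0$. The sheaf $G=p_*P$ is flat, and $G\to S\otimes M$ is surjective on $H^0$. Put
\[
M'=M\times_{S\otimes M}G=\fib(G\to\overline S\otimes M).
\]
The second description shows that $M'$ has Tor-amplitude in $[1-n,0]$. By the first, the cone of $M'\to M$ is the cone of $G\to S\otimes M$, whose $H^0$ vanishes. We conclude by applying the inductive hypothesis to $M'$.
\end{proof}

\begin{proposition}\label{prop:cover}
Let $M\in D(X)$, and fix a countable subset of $H^0(M(U_0))$. There is a map $E\to M$ from a vector bundle such that the image of $E(U_0)$ contains this subset.
\end{proposition}
\begin{proof}
Taking direct sums, we reduce to a single element. By (P2) applied to $\tau_{\le0}M$, it comes from a connective perfect complex mapping to $M$. By Lemma \ref{lem:flat}, it comes from a flat sheaf $F\to M$. By Lemma \ref{lem:lazard}, it then comes from a map $Q_0\to F$ with $Q_0\in\Perf^+(X)$. It remains to factor this map through a vector bundle.

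Suppose that $Q_n\to F$ has been constructed, with $Q_n\in\Perf^+(X)$. Represent $Q_n(U_0)$ by finitely generated projective modules in degrees $\ge0$. Let $\sigma_n\colon Q_n(U_0)\to P_n$ be the projection onto the term of degree $0$. Every map from $Q_n(U_0)$ to a module factors through $\sigma_n$.

Consider the flat sheaf $F'=F\oplus p_*P_n$, and the map $Q_n\to F'$ whose second component is adjoint to $\sigma_n$. On $U_0$ this map factors through $\sigma_n$. The sheaf $F'$ is a filtered colimit of perfect complexes under $Q_n$, and both $P_n$ and $Q_n(U_0)$ are compact. Hence there is a factorization $Q_n\to Q_{n+1}\to F'$, with $Q_{n+1}$ perfect, such that
\begin{itemize}
\item[(i)] the map $Q_n(U_0)\to Q_{n+1}(U_0)$ factors through $\sigma_n$.
\end{itemize}
By Lemma \ref{lem:lazard}, we may take $Q_{n+1}\in\Perf^+(X)$. The component $Q_{n+1}\to p_*P_n$ shows that
\begin{itemize}
\item[(ii)] the map $\sigma_n$ factors through $Q_n(U_0)\to Q_{n+1}(U_0)$.
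\end{itemize}
The other component $Q_{n+1}\to F$ continues the induction.

Let $E=\varinjlim Q_n$, which maps to $F$. By (i), $E(U_0)=\varinjlim P_n$ is a countably generated module in degree $0$. Let $N$ be any $\Oc(U_0)$-module. The transition maps of the tower $\Hom(Q_n(U_0),N)$ are surjective by (ii), and those of $\Hom(Q_n(U_0),N[1])$ vanish by (i). The Milnor sequence gives $\Ext^1(E(U_0),N)=0$. Thus $E(U_0)$ is projective.
\end{proof}

\subsection{Tate Bundles}
Let $R$ be a ring. The category $\Tate(R)$ of direct summands of $R((t))$ is split exact. It is the idempotent completion of the category of countable elementary Tate objects in finitely generated projective $R$-modules \cite[Section 5]{BGW2}. Continuous duality $V\mapsto V^\vee$ is an anti-equivalence of $\Tate(R)$, compatible with base change.

Countably generated projective modules are Tate modules with the discrete topology. Their duals are called \emph{coprojective}. For two countably generated projective modules $N$ and $M$, we have
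\begin{equation}\label{eq:hom}
\Hom(N^\vee,M)=N\otimes_RM .
\end{equation}
In particular, every map $N^\vee\to M$ factors through a finitely generated free module.

For an $R$-module $N$, let $\Ac(N)$ be the group of matrices $(a_{ij})_{i,j\in\Zb}$ with entries in $N$ such that each quadrant $\{i\le m,\ j\ge n\}$ contains only finitely many non-zero entries. Then $\Ac(R)$ is the ring of continuous endomorphisms of $R((t))$, and $N\mapsto\Ac(N)$ is an exact functor to $\Ac(R)$-bimodules. The functor $\Hom(R((t)),-)$ identifies $\Tate(R)$ with the category of finitely generated projective right $\Ac(R)$-modules.

We obtain a presheaf of rings $\Ac$ on the category of charts. Let $D(\Ac)$ be the derived category of presheaves of right $\Ac$-modules. Cohomology and connectivity in $D(\Ac)$ always refer to its standard t-structure, so they are computed on each chart.

\begin{definition}\label{def:tate}
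An object $T\in D(\Ac)$ is a \emph{Tate complex of amplitude $[a,b]$} if
\begin{enumerate}
\item each $T(U)$ is represented by a complex of Tate modules in degrees $[a,b]$, and
\item the map $T(U)\otimes_{\Ac(U)}\Ac(U')\to T(U')$ is an equivalence for each morphism of charts $U'\to U$.
\end{enumerate}
Tate complexes of all finite amplitudes form a thick subcategory $\Tc(X)\subset D(\Ac)$. A \emph{Tate bundle} is a Tate complex of amplitude $[0,0]$. We denote by $\Tate(X)$ the exact category of Tate bundles, in which a sequence is exact if it is split exact on each chart.
\end{definition}

A Tate bundle is thus a compatible family of Tate modules, one for each chart. This definition makes sense on any algebraic stack.

The category $\Tc(X)$ is a full subcategory of $\varprojlim_U\Perf(\Ac(U))$, so it inherits the duality $T\mapsto T^\vee$. If $T$ has amplitude $[a,b]$ with $a<b$, and $H^b(T)=0$, then the last differential splits on each chart. In that case $T$ has amplitude $[a,b-1]$.

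Let $\Ic(X)\subset D(X)$ consist of the complexes which are represented on each chart by countably generated projective modules, in a finite range of degrees independent of the chart. The functor sending a discrete $R$-module $N$ to the $\Ac(R)$-module of continuous maps $R((t))\to N$ is exact and faithful. It induces a t-exact functor $\Phi\colon D(X)\to D(\Ac)$. The restriction $\Ic(X)\to\Tc(X)$ of $\Phi$ is fully faithful, because it is so on each chart. We regard it as an inclusion and put $\Pc(X)=\Ic(X)^\vee$. This gives a square of full stable subcategories
\begin{equation}\label{eq:square}
\begin{array}{ccc}
\Perf(X)&\subset&\Ic(X)\\
\cap&&\cap\\
\Pc(X)&\subset&\Tc(X).
\end{array}
\end{equation}

\begin{lemma}\label{lem:basic}\mbox{}
\begin{enumerate}
\item[(a)] Every map $L\to M$, with $L\in\Pc(X)$ and $M\in\Ic(X)$, factors through a perfect complex.
\item[(b)] Let $q\colon U\to X$ be a chart, and let $T\in\Tc(X)$ and $M\in\Ic(U)$. For every map $T(U)\to M$, there is a map $T'\to T$, with cone in $\Ic(X)$, such that the composite $T'(U)\to M$ is null.
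\item[(c)] For countable families of vector bundles $E_m$ and $B_n$, we have
\[
\RHom\Big(\bigoplus_mE_m,\big(\bigoplus_nB_n\big)^\vee\Big)=\prod_{m,n}\RHom(E_m,B_n^\vee).
\]
\item[(d)] If $L\in\Pc(X)$ and $L(U_0)$ has cohomology in degrees $\le b$, then so does $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $L=N^\vee$. Taking the limit of \eqref{eq:hom} over all charts gives $\RHom(L,M)=R\Gamma(X,N\otimes M)$. By (P1), the right hand side commutes with colimits in $M$, and $M$ is a filtered colimit of perfect complexes.

(b) For a chart $U'$, we have $(q_*M)(U')=M\otimes_{\Oc(U)}\Oc(U\times_XU')$. This is a bounded complex of countably presented flat $\Oc(U')$-modules, so $q_*M\in\Ic(X)$ by (L).

For presheaves, restriction to the charts over $U$ has the exact right adjoint $(q_*F)(U')=F(U\times_XU')$. This right adjoint commutes with $\Phi$. Since $T$ is cartesian, we obtain
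\[
\RHom(T,q_*M)=\RHom_{\Ac(U)}(T(U),M).
\]
Let $T'$ be the fiber of the map $T\to q_*M$ adjoint to the given one.

(c) On each chart, a countable direct sum of discrete Tate modules is their coproduct, and its dual is the product of the duals. Now take the limit over all charts.

(d) Write $L=N^\vee$. On a chart $U$, the condition says that $N(U)$ is represented by projective modules in degrees $\ge-b$. This holds if and only if $N(U)$ has Tor-amplitude $\ge-b$ and, in a representing complex of projectives, the cokernel of $N^{-b-1}\to N^{-b}$ is projective. By (RG), these conditions descend along $U\times_XU_0\to U$.
\end{proof}

\section{The Index Map}\label{sec:index}

We first show that $\Ic(X)$ and $\Pc(X)$ generate $\Tc(X)$ as a thick subcategory. We then identify $\Tc(X)$ with the derived category of $\Tate(X)$. The index map is obtained from the square \eqref{eq:square}.

\subsection{Existence of Lattices}
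\begin{definition}\label{def:lattice}
A \emph{derived lattice} of $T\in\Tc(X)$ is a fiber sequence $L\to T\to M$ with $L\in\Pc(X)$ and $M\in\Ic(X)$. We write $\Tel(X)$ for the full subcategory of objects admitting one. A Tate bundle is \emph{elementary} if it has a derived lattice in which $L$ and $M$ have amplitude $[0,0]$.
\end{definition}

The following argument is familiar from \cite{He}.

\begin{lemma}\label{lem:stable}
The subcategory $\Tel(X)\subset\Tc(X)$ is stable.
\end{lemma}
\begin{proof}
It is closed under shifts. Let $f\colon T\to T'$ be a map, and let $L\to T\to M$ and $L'\to T'\to M'$ be derived lattices. By Lemma \ref{lem:basic}(a), the composite $L\to M'$ factors through a perfect complex $Q$. Replace $M'$ by $\cone(Q\to M')$, and $L'$ by the corresponding extension of $Q$ by $L'$. The composite $L\to M'$ is now null, so $f$ extends to a map of fiber sequences. The cone of this map is a derived lattice of $\cone(f)$.
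\end{proof}

\begin{theorem}\label{thm:lattice}
Every object of $\Tc(X)$ is a retract of an object of $\Tel(X)$.
\end{theorem}
\begin{proof}
For $X=\Spec R$ this follows from Lemma \ref{lem:stable}, because $\Tel(X)$ contains the generator $R((t))$ of $\Tc(X)=\Perf(\Ac(R))$.

In general, the exact functor $N\mapsto\Ac(N)$ extends to a functor from $D(X)$ to the derived category of presheaves of $\Ac$-bimodules. For $T_1,T_2\in\Tc(X)$ and $N\in D(X)$, put
\[
H(T_1,T_2;N)=\RHom_{\Ac}\big(T_1,\,T_2\otimes_{\Ac}\Ac(N)\big).
\]
This is exact in each variable. Call $N$ \emph{negligible} if, for all $T_1$ and $T_2$, each cohomology class of $H(T_1,T_2;N)$ is killed by some pair of maps $T_1'\to T_1$ and $T_2\to T_2'$ with cones in $\Tel(X)$.

Negligible objects are closed under shifts and retracts. They are also closed under extensions $N'\to N\to N''$: first kill the image of a class with coefficients in $N''$, then lift the result to $N'$ and kill the lift. The composite maps have cones in $\Tel(X)$ by Lemma \ref{lem:stable}. So the negligible objects form a thick subcategory.

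We claim that $q_*\Oc_U$ is negligible for every chart $q\colon U\to X$. Since $T_2$ is cartesian, the value of $T_2\otimes_{\Ac}\Ac(q_*\Oc_U)$ on $U'$ is $T_2(U\times_XU')$. The adjunction in the proof of Lemma \ref{lem:basic}(b) then gives
\[
H(T_1,T_2;q_*\Oc_U)=\RHom_{\Ac(U)}(T_1(U),T_2(U)).
\]
After shifting $T_2$, a class is thus a map $f\colon T_1(U)\to T_2(U)$.

By the affine case, $T_1(U)$ is a retract of an object $T^+$ with a derived lattice $L\to T^+\to M$ over $U$. Lemma \ref{lem:basic}(b) provides $T_1'\to T_1$, with cone in $\Ic(X)$, such that $T_1'(U)\to T^+\to M$ is null. The map $T_1'(U)\to T^+$ lifts to $L$. Therefore the restriction of $f$ to $T_1'(U)$ factors through a map $g\colon L\to T_2(U)$.

Now apply Lemma \ref{lem:basic}(b) to $g^\vee\colon T_2^\vee(U)\to L^\vee$, and dualize. We obtain a map $T_2\to T_2'$, with cone in $\Pc(X)$, which kills $g$. This proves the claim.

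By Lemma \ref{lem:desc}, the object $\Oc_X$ is negligible. Applying this to the identity of $T\in\Tc(X)$, we find a null composite $T'\to T\to T''$ of two maps which become invertible in the Verdier quotient $\Tc(X)/\Tel(X)$. Thus $T$ vanishes in the quotient, which means that it is a retract of an object of $\Tel(X)$.
\end{proof}

\subsection{Resolutions by Elementary Tate Bundles}
The aim of this subsection is the following theorem.

\begin{theorem}\label{thm:resolve}
For every connective $T\in\Tc(X)$, there is a map $V\to T$ from an elementary Tate bundle which is surjective on $H^0$.
\end{theorem}

We need two lemmas. The first controls the amplitude of a derived lattice.

\begin{lemma}\label{lem:conn}
A connective object $T\in\Tel(X)$ has a derived lattice $L\to T\to M$ with $L$ and $M$ connective.
\end{lemma}
\begin{proof}
Start with any derived lattice, and choose $b\ge0$ such that $M$ has cohomology in degrees $\le b$. Then $L$ has cohomology in degrees $\le b+1$, and $H^b(M)\to H^{b+1}(L)$ is surjective.

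Represent $M(U_0)$ by projective modules $M^i$ with $i\le b$, and $L(U_0)$ by coprojective modules $L^i$ with $i\le b+1$. The boundary map $M\to L[1]$ and the differential of $L$ give a map
\[
M^b\oplus L^b\to L^{b+1}.
\]
It is a surjection of projective $\Ac(U_0)$-modules, so it has a section. The component $L^{b+1}\to M^b$ of the section factors through a finitely generated free module $P$. By (P2), the map $P[-b]\to M(U_0)$ factors through $Q(U_0)$ for some map $Q\to M$, where $Q$ is perfect with cohomology in degrees $\le b$. It follows that $H^b(Q)\to H^{b+1}(L)$ is surjective on $U_0$.

Put $M'=\cone(Q\to M)$ and $L'=\fib(T\to M')$. The fiber sequence $L\to L'\to Q$ shows that $L'\in\Pc(X)$, and that $L'(U_0)$ has cohomology in degrees $\le b$. By Lemma \ref{lem:basic}(d), the same holds on every chart. The complex $M'$ also has cohomology in degrees $\le b$.

If $b=0$, we are done. If $b>0$, then $H^b(T)=0$ and $H^{b+1}(L')=0$ imply $H^b(M')=0$. We then repeat the argument with $b-1$.
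\end{proof}

The second lemma is the diagonal argument mentioned in the introduction.

\begin{lemma}\label{lem:diag}
Let $E$ and $B$ be vector bundles, and let $\xi\colon E\to B^\vee[k]$ be a map with $k\ge1$. There are surjections of vector bundles $E'\to E$ and $B'\to B$ such that the composite
\[
E'\to E\xrightarrow{\ \xi\ }B^\vee[k]\to B'^\vee[k]
\]
is null.
\end{lemma}
\begin{proof}
By (P2), we can choose connective perfect complexes $Q_m\to E$ and $G_n\to B$, for $m,n\ge1$, such that $\bigoplus_m H^0(Q_m)\to E$ and $\bigoplus_n H^0(G_n)\to B$ are surjective. The map $\xi$ induces maps of perfect complexes
\[
\xi_{mn}\colon Q_m\to G_n^\vee[k].
\]
Since $k\ge1$, the map $\xi$ is null on each chart. Hence so is each $\xi_{mn}$.

Let $Y_m$ be the fiber of the map
\[
(\xi_{m1},\dots,\xi_{mm})\colon Q_m\to\bigoplus_{n\le m}G_n^\vee[k].
\]
This map vanishes on cohomology sheaves, so $H^0(Y_m)$ surjects onto the finitely generated sheaf $H^0(Q_m)$. Proposition \ref{prop:cover}, applied to $Y_m$, gives a vector bundle $E_m$ and a map $E_m\to Q_m$ which is surjective on $H^0$ and kills $\xi_{mn}$ for all $n\le m$.

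The same argument applies to the transposes $G_n\to Q_m^\vee[k]$. It gives vector bundles $B_n$ and maps $B_n\to G_n$, surjective on $H^0$, such that $G_n^\vee\to B_n^\vee$ kills $\xi_{mn}$ for all $m\le n$.

The composite $E_m\to B_n^\vee[k]$ is now null for every pair $(m,n)$. By Lemma \ref{lem:basic}(c), the bundles $E'=\bigoplus_m E_m$ and $B'=\bigoplus_n B_n$ have the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:resolve}]
We may replace $T$ by any connective Tate complex which maps to $T$ surjectively on $H^0$.

By Theorem \ref{thm:lattice}, there is an object $T\oplus T'$ in $\Tel(X)$. The cone of its endomorphism $0\oplus1$ is $T\oplus T[1]$. We may therefore assume that $T\in\Tel(X)$. Choose a derived lattice $L\to T\to M$ as in Lemma \ref{lem:conn}. The sheaf $H^0(M)$ is countably generated, so Proposition \ref{prop:cover} gives a map $E\to M$ from a vector bundle which is surjective on $H^0$. After replacing $T$ by $T\times_ME$, we have a fiber sequence
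\[
L\to T\to E\xrightarrow{\ \delta\ }L[1],
\]
where $L\in\Pc(X)$ has amplitude $[-n,0]$ for some $n\ge0$.

We argue by induction on $n$. If $n=0$, then $T$ is an elementary Tate bundle. Suppose that $n>0$. The complex $N=L^\vee\in\Ic(X)$ has amplitude $[0,n]$. By Proposition \ref{prop:cover}, there are a vector bundle $B$ and a map $B[-n]\to N$ which is surjective on $H^n$. Its dual is a map $L\to B^\vee[n]$, and we consider the composite
\[
\xi\colon E\xrightarrow{\ \delta\ }L[1]\to B^\vee[n+1].
\]
Replace $E$ and $B$ by the bundles provided by Lemma \ref{lem:diag}, and $T$ by its pullback to the new $E$. Then $\xi$ is null.

The cone of $B[-n]\to N$ has amplitude $[0,n-1]$. Its dual $L'=\fib(L\to B^\vee[n])$ therefore has amplitude $[1-n,0]$. Since $\xi$ is null, $\delta$ lifts to a map $\delta'\colon E\to L'[1]$. Let $T''=\fib(\delta')$. The induced map $T''\to T$ has cone $B^\vee[n]$, so it is surjective on $H^0$. The inductive hypothesis applies to the fiber sequence $L'\to T''\to E$.
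\end{proof}

\begin{corollary}\label{cor:derived}
The natural functor $D^b(\Tate(X))\to\Tc(X)$ is an equivalence.
\end{corollary}
\begin{proof}
The functor is induced by the exact inclusion of $\Tate(X)$ into presheaves of $\Ac$-modules. A map of Tate bundles which is surjective as a map of presheaves splits on each chart. It is therefore an admissible epic.

Let $V$ and $W$ be Tate bundles, and consider the comparison map
\[
\Ext^k_{\Tate(X)}(V,W)\to\Hom_{\Tc(X)}(V,W[k]).
\]
It is bijective for $k\le0$. Let $k\ge1$, and let $\xi\colon V\to W[k]$ be a map. Its fiber $T$ is connective, and $H^0(T)\to V$ is surjective. Theorem \ref{thm:resolve}, applied to $T$, yields an admissible epic $V'\to V$ which kills $\xi$.

Thus the two sides are cohomological $\delta$-functors in $V$ which are effaceable in positive degrees and agree in degree $0$. By dimension shifting, they agree in all degrees. Since Tate bundles generate $D^b(\Tate(X))$ under shifts and cones, the functor is fully faithful.

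Finally, let $T$ have amplitude $[a,0]$ with $a<0$, and choose $V\to T$ as in Theorem \ref{thm:resolve}. The fiber of this map has amplitude $[a+1,0]$. Induction on the length of the amplitude shows that every Tate complex lies in the essential image.
\end{proof}

\subsection{The Index Map is an Equivalence}
A \emph{localizing invariant} is a functor $\Eb$ from small stable $\infty$-categories to a stable $\infty$-category which sends Verdier sequences to fiber sequences, and idempotent completions to equivalences. We do not require it to preserve filtered colimits. Examples are $\Kb$, $THH$ and $TC$. For an exact category $\mathsf C$, we have $\Kb_{\mathsf C}=\Kb(D^b(\mathsf C))$ \cite{Sch}.

\begin{theorem}\label{thm:equiv}
For every localizing invariant $\Eb$, all maps in the diagram
\begin{align*}
\Eb(D^b(\Tate(X)))\to\Eb(\Tc(X))&\to\Eb(\Tc(X)/\Pc(X))\\
&\leftarrow\Eb(\Ic(X)/\Perf(X))\xrightarrow{\ -\partial\ }\Sigma\Eb(\Perf(X))
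\end{align*}
are equivalences, where $\partial$ is the boundary map. Their composite, denoted $\Index$, has the properties listed in Theorem \ref{thm:main}.
\end{theorem}
\begin{proof}
The first map is an equivalence by Corollary \ref{cor:derived}.

The functor $M\mapsto\bigoplus_{\mathbb N}M$ preserves $\Ic(X)$. By the Eilenberg swindle, $\Eb(\Ic(X))=0$, and dually $\Eb(\Pc(X))=0$. Hence the second and the last maps are equivalences.

For the third, we show that $\Ic(X)/\Perf(X)\to\Tc(X)/\Pc(X)$ is fully faithful. Maps into $M\in\Ic(X)$ in the target are computed as a filtered colimit over the objects $\cone(L\to M)$, with $L\in\Pc(X)$. By Lemma \ref{lem:basic}(a), the maps $L\to M$ with $L$ perfect are cofinal, and the colimit over these computes maps in the source. By Theorem \ref{thm:lattice}, every object of the target is a retract of an object in the image. So the functor becomes an equivalence after idempotent completion.

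A smooth morphism $X'\to X$ takes charts to charts. Restriction therefore induces a map of the squares \eqref{eq:square}, which proves naturality.

For $X=\Spec R$, the square \eqref{eq:square} is, up to idempotent completion, obtained by applying $D^b$ to the square formed by finitely generated projective modules and their countable admissible Ind, Pro and Tate objects. The composite with $\partial$ in place of $-\partial$ is then Saito's delooping \cite{Sa1}. By \cite[Theorems 1.4 and 3.9]{BGW}, the index map of Theorem \ref{thm:old} is its negative. For a scheme $X$, naturality for the inclusions of affine open subschemes now identifies $\Index$ with \eqref{eq:index}.
\end{proof}

\section{$K$-Theory Torsors}\label{sec:torsors}

Since $\Tate(X)$ is idempotent complete, Theorem \ref{thm:main} identifies its Quillen $K$-theory space with $\Omega^\infty\Sigma\Kb_X$. On a scheme, the latter is the space of Nisnevich torsors over the $K$-theory sheaf; see \cite{Sa2} and \cite[Section 4]{BGW}.

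Each Tate bundle thus determines a torsor. The assignment is multiplicative in short exact sequences, because it factors through $K$-theory. By naturality, its truncations on each chart are the dimension and determinant torsors of \cite[Section 4]{BGW}.

\subsection{Realizing Torsors by Tate Bundles}
\begin{proof}[Proof of Corollary \ref{cor:main}]
By Theorem \ref{thm:main}, the index map is an isomorphism
\[
K_0(\Tate(X))=K_0(\Tc(X))\xrightarrow{\ \cong\ } K_{-1}(X).
\]
The Eilenberg swindle shows that objects of $\Ic(X)$ and $\Pc(X)$ have class zero. Hence so do all objects of $\Tel(X)$.

Every element of $K_0(\Tate(X))$ has the form $[V]-[W]$. By Theorem \ref{thm:resolve}, there is an exact sequence $W'\hookrightarrow W_0\twoheadrightarrow W$ with $W_0$ elementary. Then $[V]-[W]=[V\oplus W']$, which proves the first assertion.

For the second, recall Thomason's theorem \cite[Theorem 2.1]{Th}: an object of a triangulated category belongs to a dense, strictly full triangulated subcategory if and only if its class lies in the image of $K_0$ of that subcategory. The subcategory $\Tel(X)\subset\Tc(X)$ is dense by Theorem \ref{thm:lattice}, and the image of its $K_0$ is zero.
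\end{proof}

\subsection{Necessity of the Affine Diagonal}
The obstruction is a Hartogs phenomenon for Tate bundles.

\begin{lemma}\label{lem:hartogs}
Let $W$ be a quasi-affine scheme, and let $Z=\Spec\Gamma(W,\Oc)$. Let $Y$ be obtained by gluing two copies of $Z$ along the open subscheme $W$. Then restriction to either copy is an equivalence of exact categories $\Tate(Y)\to\Tate(Z)$.
\end{lemma}
\begin{proof}
The functor $N\mapsto\Ac(N)$ is exact and additive. So $\Ac$ is a Zariski sheaf, and a finite affine cover of $W$ gives
\[
\Gamma(W,\Ac)=\Ac(\Gamma(W,\Oc))=\Gamma(Z,\Ac).
\]
Passing to direct summands, we see that maps between Tate bundles form a sheaf, and that $\Tate(Z)\to\Tate(W)$ is fully faithful.

A map of Tate bundles on $Y$ is a pair of maps on the two copies of $Z$ which agree on $W$. By the above, either one determines the other. Hence restriction to one copy is fully faithful. Pullback along the projection $Y\to Z$ is a section of this restriction, which is therefore an equivalence. It reflects exact sequences, since these split on $Z$.
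\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
A scheme which is quasi-affine over a quasi-compact scheme with affine diagonal is again quasi-compact with affine diagonal. So (1) implies (2) and (3), by Theorem \ref{thm:main} and Corollary \ref{cor:main}.

Suppose that (1) fails. We construct a quasi-affine morphism $Y\to X$ such that $K_0(\Tate(Y))\to K_{-1}(Y)$ is not surjective. This contradicts both (2) and (3).

There are affine open subschemes $U_1,U_2\subset X$ whose intersection $W_0$ is quasi-compact but not affine. By Serre's criterion, $H^1(W_0,M)\neq0$ for some quasi-coherent sheaf $M$. Let $W$ be the relative spectrum of the square-zero extension $\Oc_{W_0}\oplus M$. It is quasi-affine, and we form $Z$ and $Y$ as in Lemma \ref{lem:hartogs}.

Each map $f_i\colon W\to U_i$ extends to $Z$, and exhibits $Z$ as the relative spectrum of $f_{i*}\Oc_W$. Since $f_i$ is affine over $W_0$, the preimage of $W_0$ in $Z$ is $W$. The two maps $Z\to U_i$ thus glue to a map $Y\to U_1\cup U_2$, under which the preimage of $U_i$ is the $i$-th copy of $Z$. This map is affine, so $Y\to X$ is quasi-affine.

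We have $\Oc_W^\times=\Oc_{W_0}^\times\times(1+M)$. A non-zero class in $H^1(W_0,M)$ therefore defines a non-trivial line bundle $\mathcal L$ on $W$ whose restriction to $W_0$ is trivial. We claim that $[\mathcal L]$ is not in the image of $K_0(Z)\to K_0(W)$.

If it were, taking determinants would give a line bundle $\mathcal L'$ on $Z$ extending $\mathcal L$. Consider the closed subscheme $Z_0=\Spec\Gamma(W_0,\Oc)$ of $Z$, which is defined by a square-zero ideal. Restriction of finitely generated projective modules from $Z_0$ to $W_0$ is fully faithful, so $\mathcal L'|_{Z_0}$ is trivial. Since $Z$ is affine, $\mathcal L'$ is trivial as well. This contradiction proves the claim.

The Mayer--Vietoris sequence \cite[Theorem 8.1]{TT}
\[
K_0(Z)^{\oplus2}\to K_0(W)\to K_{-1}(Y)\to K_{-1}(Z)^{\oplus2}
\]
now provides a non-zero class $c\in K_{-1}(Y)$ which vanishes on both copies of $Z$. Suppose that $c=\Index(x)$. Then $\Index(x|_Z)=0$, so $x|_Z=0$ by Theorem \ref{thm:old}. Lemma \ref{lem:hartogs} gives $x=0$, and hence $c=0$, a contradiction.
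\end{proof}

\begin{example}
The index theorem can fail on a smooth scheme of finite type over a field. Let $Y$ be the affine plane with doubled origin. Lemma \ref{lem:hartogs} and Theorem \ref{thm:old} give $K_1(\Tate(Y))\cong K_0(\mathbb A^2)=\Zb$, whereas $K_0(Y)\cong\Zb^2$. Thomason and Trobaugh use the same scheme to distinguish the $K$-theory of bundles of finite rank from that of perfect complexes \cite[8.6]{TT}.
\end{example}

\end{document}
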